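\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,bm}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{pr}[tm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\qed}{~~\hbox{\rule{4pt}{8pt}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dcc}{d_{\mathrm{CC}}}
\newcommand{\asy}{\rho_{\mathbb{R}}(\gamma_p)}
\newcommand{\Hol}{C^{0,\alpha\text{\rm-H\"ol}}([0,1];G)}
\newcommand{\head}[1]{\vspace{2mm}\noindent{\bf #1}}
\allowdisplaybreaks

\begin{document}
\title{A short proof of the central limit theorems for weakly asymmetric
random walks on nilpotent covering graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ishiwata, Kawabi and Namba stated a semigroup central limit theorem (CLT) and a
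functional CLT in H\"older topology for weakly asymmetric random walks on nilpotent
covering graphs. We derive both from two computations on a single step of the walk:
a Taylor expansion of a corrected test function, and a Lyapunov inequality for one
polynomial. No rough path argument, ergodic theorem or semigroup approximation
theorem is needed. The original functional CLT has to be amended in two ways. The
realizations must obey a growth bound, and the H\"older exponent cannot approach $1/2$
unless the group law equals that of the limit group. We prove that both
conditions are necessary, so that the short proof covers every case in which the
original assertion is true. For the other groups it gives the optimal H\"older threshold.

\vspace{3mm}
\noindent
{\bf AMS Classification (2010):} 60F17, 60G50, 60J10, 22E25
\end{abstract}

\section{Introduction}

A random walk on a periodic graph can be rescaled once the graph has been placed in a
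space with dilations. Kotani and Sunada \cite{KS00,KS06} carried this out for crystal
lattices by means of harmonic realizations, and expressed the limiting covariance through
the Albanese metric. Ishiwata \cite{Ishiwata} treated symmetric walks on a
{\it nilpotent covering graph}, which is realized in a nilpotent Lie group $G$.

For a non-symmetric walk, the drift diverges under the diffusive scaling. One remedy,
used for crystal lattices by Ishiwata, Kawabi and Kotani \cite{IKK}, is to multiply the
antisymmetric part of the transition probability by $n^{-1/2}$. Ishiwata, Kawabi and
Namba \cite{IKN2}, building on \cite{IKN1}, applied this to nilpotent covering graphs.
Their main result \cite[Theorem 2.2]{IKN2} asserts that the rescaled walk converges
to a drifted Brownian motion on the limit group of $G$, in the
$\alpha$-H\"older topology for all $\alpha<1/2$. Their proof begins with a perturbation
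analysis of a family of modified harmonic realizations. It then expands long blocks of
steps and applies an ergodic theorem and Trotter's approximation theorem. Tightness
comes from martingale estimates in the first two layers of $G$ and an adaptation of
Lyons' extension theorem to the higher layers. Non-harmonic realizations are handled
by a further argument.

Our purpose is to replace all of this by two lemmas, each about one step of the walk
and one fixed realization, the harmonic realization of the symmetrized walk.
\begin{itemize}
\item Lemma \ref{one-step} says that, on a slightly corrected test function, one step
agrees with the limiting semigroup at time $1/n$ up to $O(n^{-3/2})$. Adding up the errors
gives the semigroup CLT, with a rate.
\item Lemma \ref{moment} bounds the moments of all layers at once by a Gronwall
inequality for one polynomial. Kolmogorov's criterion then gives tightness.
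\end{itemize}

The ideas behind these lemmas are classical. Adding up one-step errors is Lindeberg's
method in the operator form of Trotter \cite{Trotter}; B\'enard and Breuillard \cite{BB}
use a Lindeberg replacement for i.i.d.\ products on nilpotent groups. Correcting the
test function by a Poisson equation is the perturbed test function method of Kurtz
\cite{Kurtz} and Papanicolaou--Stroock--Varadhan \cite{PSV}. Lemma \ref{moment} rests on
the fact that a centered step lowers the weighted degree of a polynomial by two. This goes
back at least to Cr\'epel--Raugi \cite{CR}, and Breuillard, Friz and Huesmann \cite{BFH}
used it for H\"older tightness of centered i.i.d.\ walks. Theirs is the closest earlier
argument; turning it into an inequality lets us allow Markov dependence and a weak drift.
For centered walks on covering graphs with stratified $G$, rates of convergence
were obtained by Namba \cite{Namba}.

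As printed, \cite[Theorem 2.2]{IKN2} is false in some cases, for two independent reasons.
(Our comments and numbering refer to the arXiv version.) First, its hypotheses control
only the mean of the first layer of the realizations, although its proof uses a uniform
bound. Second, when the product of $G$ differs from that of its limit group, which can
happen only in step $r\geq3$, single steps of the walk are too long for $\alpha$ near $1/2$.
Theorem \ref{FCLT} below takes both facts into account. Proposition \ref{optimal} shows
that it contains every true instance of the original assertion.

Section 2 gives the setting and the statements, and Section 3 collects elementary facts.
The CLTs are proved in Section 4. Section 5, on which those proofs do not depend, contains
the counterexamples and the proof of optimality. The letters $C$ and $c$ denote positive
constants, not always the same, which never depend on $n$ or $\ve$.

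\section{Framework and Results}

Let $X=(V,E)$ be a connected covering graph of a finite graph $X_0=(V_0,E_0)$, whose
covering transformation group $\Gamma$ is finitely generated, torsion free and nilpotent of
step $r$. An oriented edge $e$ has origin $o(e)$, terminus $t(e)$ and inverse $\ol e$, and
$E_x$ is the set of edges with origin $x$. We identify functions on $X_0$ with
$\Gamma$-invariant functions on $X$. Let $p$ be an irreducible transition probability
on $X_0$ with $p(e)+p(\ol e)>0$ for all $e$, and let $m$ be its invariant probability measure. Put
$$
p_0(e):=\frac12\Big(p(e)+\frac{m(t(e))}{m(o(e))}p(\ol e)\Big),\qquad
q:=p-p_0,\qquad p_\ve:=p_0+\ve q\quad(0\leq\ve\leq1).
$$
Then $\widetilde m_0(e):=m(o(e))p_0(e)$ is positive and equals $\widetilde m_0(\ol e)$.
We write $\{w_k\}_{k\geq0}$ for the random walk on $X$ with transition operator
$L_{(\ve)}f(x)=\sum_{e\in E_x}p_\ve(e)f(t(e))$.

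Let $(G,\cdot)$ be the simply connected nilpotent Lie group containing $\Gamma$ as a
cocompact lattice. We identify $G$ with its Lie algebra $\g$ by the exponential map, so that
$\bm1_G=0$ and $g^{-1}=-g$. Let $\mathfrak n_1=\g$ and $\mathfrak n_{k+1}=[\g,\mathfrak n_k]$,
choose complements $\mathfrak n_k=\g^{(k)}\oplus\mathfrak n_{k+1}$, and write
$g=g^{(1)}+\dots+g^{(r)}$ accordingly. Define
$$
\tau_\ve g:=\sum_{k=1}^r\ve^kg^{(k)},\qquad
g\cdot_\ve h:=\tau_\ve(\tau_{1/\ve}g\cdot\tau_{1/\ve}h),\qquad
g*h:=\lim_{\ve\searrow0}g\cdot_\ve h .
$$
The stratified group $(G,*)$ is the {\it limit group}, and $Z_*$ denotes its left invariant
vector field determined by $Z\in\g$.

Let $\asy\in\g^{(1)}$ be the asymptotic direction of $p$, and let $V_1,\dots,V_{d_1}$ be an
orthonormal basis of $\g^{(1)}$ for the Albanese metric of $p_0$ (see Section 3.2 for both
notions). This metric defines the Carnot--Carath\'eodory distance $\dcc$ of $(G,*)$. We
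extend it to a Euclidean norm $|\cdot|$ on $\g$ and set $\|g\|:=\max_k|g^{(k)}|^{1/k}$.
The limiting diffusion is the solution of
\begin{equation}\label{SDE}
dY_t=\sum_{i=1}^{d_1}V_{i*}(Y_t)\circ dB^i_t+\asy_*(Y_t)\,dt,\qquad Y_0=\bm1_G,
\end{equation}
where $B$ is a standard Brownian motion. On the space $C_\infty(G)$ of continuous functions
vanishing at infinity, its semigroup is
$$
T_tf(g)=\mathrm e^{-t\A}f(g)=\E[f(g*Y_t)],\qquad
\A:=-\frac12\sum_{i=1}^{d_1}V_{i*}^2-\asy_* .
$$

A {\it periodic realization} is a map $\Phi:V\to G$ with $\Phi(\gamma x)=\gamma\cdot\Phi(x)$
for $\gamma\in\Gamma$. Fix a family $(\Phi^{(\ve)})_{0\leq\ve\leq1}$ of them, and put
$P_\ve f(x):=f(\tau_\ve\Phi^{(\ve)}(x))$. The map
$\Psi^{(\ve)}(x):=\Phi^{(\ve)}(x)^{-1}\cdot\Phi^{(0)}(x)$ is $\Gamma$-invariant, and we set
$$
K_n:=1+\max_{x\in V_0}\big\|\Psi^{(n^{-1/2})}(x)\big\| .
$$
{\it Whenever $n$ and $\ve$ occur together below, $\ve=n^{-1/2}$.}
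The first result is the semigroup CLT.

\begin{tm}\label{CLT}
Suppose that $K_n=o(\sqrt n)$, and let $0\leq s\leq t$ and $f\in C_\infty(G)$. Then
\begin{equation}\label{sg}
\lim_{n\to\infty}\big\|L_{(\ve)}^{[nt]-[ns]}P_\ve f-P_\ve T_{t-s}f\big\|_\infty=0 .
\end{equation}
In particular, $L_{(\ve)}^{[nt]}P_\ve f(x_n)\to T_tf(g)$ whenever
$\tau_\ve\Phi^{(\ve)}(x_n)\to g$. If $f$ is a Schwartz function, the norm in {\rm(\ref{sg})} is
$O(K_n/\sqrt n)$.
\end{tm}

Now start the $p_\ve$-walk at a vertex $x_*$ with $\Phi^{(0)}(x_*)=\bm1_G$. Define
$(\Y^{(n)}_t)_{0\leq t\leq1}$ by
$$
\Y^{(n)}_{k/n}:=\tau_\ve\Phi^{(\ve)}(w_k)\qquad(k=0,1,\dots,n)
$$
and by interpolation along any minimizing $\dcc$-geodesics of constant speed.
This is the process $\ol{\Y}^{(n^{-1/2},n)}$ of \cite{IKN2}. For paths $z,z':[0,1]\to G$, put
$z_{s,t}:=z_s^{-1}*z_t$ and
$$
[z]_\alpha:=\sup_{s<t}\frac{\dcc(z_s,z_t)}{(t-s)^\alpha},\qquad
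\rho_\alpha(z,z'):=\dcc(z_0,z_0')+\sup_{s<t}\frac{\dcc(z_{s,t},z'_{s,t})}{(t-s)^\alpha}.
$$
The Polish space $\Hol$ is the $\rho_\alpha$-closure of the Lipschitz paths.\footnote{This is
the space of Friz--Victoir \cite[Chapter 8]{FV}, to which \cite{IKN2} refers. The formula printed in
\cite{IKN2} has $[z^{-1}*z']_\alpha$ in place of the last supremum. That expression is not
symmetric, as the paths $z_t=\bm1_G$ and $z'_t=V_1*(tV_2)$ in the Heisenberg group show, so it
does not define a metric.}

The assumptions of \cite{IKN2} are the following.

\head{(A1)}: $\sum_{x\in V_0}m(x)\Psi^{(\ve)}(x)^{(1)}=0$ {\it for all $\ve$.}

\head{(A2)}: $\Psi^{(\ve)}(x)^{(k)}$ {\it is bounded in $\ve$ and $x$ for $k=2,\dots,r$.}

\vspace{2mm}\noindent
The proof there also uses that $\Psi^{(\ve)}(x)^{(1)}$ is bounded, so that $K_n=O(1)$. This follows
from {\bf(A1)} for modified harmonic realizations, but not in general (Section 5.1).
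We assume only the following.

\head{(B)}: $K_n=O(n^\delta)$ {\it for every $\delta>0$.}

\vspace{2mm}
Finally, we measure the difference between the two products. Give degree $k$ to the linear
coordinates on $\g^{(k)}$; degrees of polynomials are always understood with these weights. Put
$$
D(g,h):=g^{-1}*(g\cdot h),\qquad
\theta:=\max_{1\leq k\leq r}\frac1k\deg_gD(g,h)^{(k)} .
$$
Since $D(0,h)=h$, we have $\theta=0$ exactly when $\cdot$ and $*$ coincide. This is so if
$r\leq2$, and in any step if the $\g^{(k)}$ form a stratification of $\g$.
For $r\geq3$ we always have $\theta\leq1-2/r$ (Section 3.1). The main theorem is the functional CLT.

\begin{tm}\label{FCLT}
Assume {\bf(B)}. Then $\Y^{(n)}$ converges in law to $(Y_t)_{0\leq t\leq1}$ in $\Hol$ for all
$0<\alpha<(1-\theta)/2$. In particular, if the two products coincide, this holds for all $\alpha<1/2$.
\end{tm}

The next proposition shows that nothing true is lost in this formulation.

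\begin{pr}\label{optimal}
Let $0<\alpha<1/2$, and suppose that $\Y^{(n)}$ converges in law in $\Hol$.

\noindent{\rm(1)} Under {\bf(A1)} and {\bf(A2)}, we have $K_n=O(n^{1/2-\alpha})$.

\noindent{\rm(2)} Under {\bf(B)}, we have $\alpha\leq(1-\theta)/2$.
\end{pr}

Thus, under {\bf(A1)} and {\bf(A2)}, the convergence for all $\alpha<1/2$ asserted in
\cite[Theorem 2.2]{IKN2} holds {\it if and only if} {\bf(B)} holds and $\theta=0$.

\section{Preliminaries}

\subsection{Calculus on nilpotent Lie groups}

By the Campbell--Baker--Hausdorff formula and $[\mathfrak n_i,\mathfrak n_j]\subset\mathfrak n_{i+j}$,
the component $(g\cdot h)^{(k)}$ is a polynomial in $(g,h)$ of degree at most $k$, and
$(g\cdot h)^{(1)}=g^{(1)}+h^{(1)}$. Hence $(g*h)^{(k)}$ is its homogeneous part of degree $k$,
the product $g\cdot_\ve h$ is a polynomial in $(\ve,g,h)$ which equals $g*h$ at $\ve=0$, and
\begin{equation}\label{triangle}
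\|g\cdot h\|\leq C(1+\|g\|+\|h\|).
\end{equation}
On a stratified group, $\dcc$ is a geodesic distance which induces the usual topology, and
\begin{equation}\label{ballbox}
\dcc(\tau_\ve g,\tau_\ve h)=\ve\,\dcc(g,h),\qquad
c\|g^{-1}*h\|\leq\dcc(g,h)\leq C\|g^{-1}*h\|
\end{equation}
(see e.g.\ \cite[Chapter 5]{BLU}). A monomial of $D(g,h)^{(k)}$ has some degree $a\leq\theta k$
in $g$ and degree at most $k-a$ in $h$. It is therefore bounded by
$C(1+\|g\|+\|h\|)^a(1+\|h\|)^{k-a}$, which increases with $a$. So (\ref{ballbox}) gives
\begin{equation}\label{compare}
\dcc(g,g\cdot h)\leq C(1+\|g\|+\|h\|)^\theta(1+\|h\|)^{1-\theta}.
\end{equation}
Comparisons of this kind go back to Goodman \cite{Goodman}; see also Cornulier \cite{Cornulier}.
Every monomial of $D^{(k)}$ involves $h$, because $D(g,0)=0$, and the part of degree $k$ is
$h^{(k)}$. Thus a monomial involving $g$ has $a\leq k-2$, which gives the stated bounds on $\theta$.

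Let $\Sc$ be the Schwartz space of the vector space $\g$. {\it In formulas involving $f\in\Sc$, the
$O$-terms are uniform in the space variable, in $\ve\in[0,1]$, and in $f$ ranging over a bounded
subset of $\Sc$.} The vector field
$$
\partial^\ve_Zf(g):=\frac{d}{ds}\Big|_{s=0}f(g\cdot_\ve sZ)
$$
is linear in $Z$, its coefficients are polynomials in $(\ve,g)$, and $\partial^0_Z=Z_*$.
Since $s\mapsto sZ$ is a one-parameter subgroup for $\cdot_\ve$, Taylor's formula in $s$ reads
\begin{equation}\label{Taylor}
f(g\cdot_\ve Z)=\sum_{j=0}^{\ell-1}\frac1{j!}(\partial^\ve_Z)^jf(g)+O(|Z|^\ell)
\qquad(f\in\Sc,\ \ell\geq1).
\end{equation}

\begin{lm}\label{Schwartz}
If $f$ stays in a bounded subset of $\Sc$ and $t>0$ stays bounded, then $T_tf$ and
$t^{-2}(T_tf-f+t\A f)$ stay in a bounded subset of $\Sc$.
\end{lm}

\noindent{\bf Proof.}
For $Z\in\g^{(1)}$, the field $Z_*$ lowers degrees by one. Hence the It\^o form of (\ref{SDE})
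expresses $Y^{(k)}$ through integrals of polynomials in $Y^{(1)},\dots,Y^{(k-1)}$. By induction on $k$,
all moments of $Y_t$ are bounded on bounded time intervals.

A polynomial in $g$ times a $g$-derivative of $f(g*y)$ is a finite sum of derivatives of $f$ at
$g*y$, with coefficients polynomial in $(g,y)$. As $g=(g*y)*y^{-1}$, these coefficients are
polynomials in $(g*y,y)$. The sum is therefore bounded by a polynomial in $|y|$ alone. Putting $y=Y_t$
and taking expectations proves the first claim. The second follows from
$$
T_tf=f-t\A f+\int_0^t(t-s)T_s\A^2f\,ds,
$$
which is It\^o's formula applied twice. \qed

\vspace{2mm}
We also recall the usual compactness of H\"older balls (cf.\ \cite[Chapter 8]{FV}).

\begin{lm}\label{compact}
For $0<\alpha<\alpha'\leq1$ and $R>0$, the set
$\mathcal K=\{z:\|z_0\|\leq R,\ [z]_{\alpha'}\leq R\}$ is a compact subset of $\Hol$.
\end{lm}

\noindent{\bf Proof.}
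By the Arzel\`a--Ascoli theorem, $\mathcal K$ is compact for uniform convergence. If $z^j\to z$
uniformly in $\mathcal K$, then $\eta_j:=\sup_{s<t}\dcc(z^j_{s,t},z_{s,t})\to0$, and
$$
\dcc(z^j_{s,t},z_{s,t})\leq\min\{\eta_j,2R(t-s)^{\alpha'}\}
\leq\eta_j^{1-\alpha/\alpha'}(2R)^{\alpha/\alpha'}(t-s)^\alpha .
$$
So $\rho_\alpha(z^j,z)\to0$. The same argument applies to the geodesic interpolations of
$z\in\mathcal K$, which are Lipschitz and have $[\,\cdot\,]_{\alpha'}\leq3R$. Hence $z\in\Hol$. \qed

\subsection{The harmonic realization of the symmetrized walk}

On $V_0$, the kernel of $I-L_{(0)}$ consists of the constants, by the maximum principle. Its range
is therefore the hyperplane of functions with $m$-mean zero. Thus, for a function $a$ on $V_0$
with values in any real vector space,
\begin{equation}\label{Poisson}
(I-L_{(0)})u=a\ \text{ has a solution whenever }\ \sum_{x\in V_0}m(x)a(x)=0 .
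\end{equation}
For a periodic realization $\Phi$, the increment $d\Phi(e):=\Phi(o(e))^{-1}\cdot\Phi(t(e))$ is
$\Gamma$-invariant and satisfies $d\Phi(\ol e)=-d\Phi(e)$. Hence
\begin{equation}\label{odd}
\sum_{e\in E_0}\widetilde m_0(e)\,d\Phi(e)=0 .
\end{equation}
So we can solve (\ref{Poisson}) with $a(x)=\sum_{e\in E_x}p_0(e)d\Phi^{(0)}(e)^{(1)}$. With the
solution $u:V_0\to\g^{(1)}$, define
$$
\Phi_0(x):=\Phi^{(0)}(x)\cdot u(x),\qquad h_e:=d\Phi_0(e),\qquad v_e:=h_e^{(1)} .
$$
Then $\Phi_0$ is a periodic realization, and it is {\it harmonic}:
\begin{equation}\label{harmonic}
\sum_{e\in E_x}p_0(e)v_e=a(x)+L_{(0)}u(x)-u(x)=0\qquad(x\in V).
\end{equation}
By (\ref{triangle}), the given realizations can be written as
\begin{equation}\label{psi}
\Phi^{(\ve)}(x)=\Phi_0(x)\cdot\psi_n(x),\qquad\|\psi_n(x)\|\leq CK_n\qquad(x\in V).
\end{equation}

We now recall two definitions from \cite{KS06,IKN2}. The linear map
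$\rho_{\mathbb R}:\mathrm H_1(X_0,\mathbb R)\to\g^{(1)}$ sends a loop to $\gamma^{(1)}$ when a lift of
the loop runs from $x$ to $\gamma x$. By telescoping, $\rho_{\mathbb R}(\sum a_ee)=\sum a_ev_e$ for every
cycle. The {\it asymptotic direction} is the image of $\gamma_p=\sum_{e\in E_0}m(o(e))p(e)e$.
The {\it Albanese metric} of $p_0$ is dual to the quadratic form
$\omega\mapsto\sum_{e\in E_0}\widetilde m_0(e)\widehat\omega(e)^2$ on $\mathrm{Hom}(\g^{(1)},\mathbb R)$,
where $\widehat\omega$ is the $p_0$-harmonic $1$-form representing $\omega\circ\rho_{\mathbb R}$.
By (\ref{harmonic}), $\widehat\omega(e)=\omega(v_e)$. In view of (\ref{odd}) and $p=p_0+q$, the two
definitions become
\begin{equation}\label{Albanese}
\sum_{e\in E_0}m(o(e))q(e)v_e=\asy,\qquad
\sum_{e\in E_0}\widetilde m_0(e)\,v_e\otimes v_e=\sum_{i=1}^{d_1}V_i\otimes V_i .
\end{equation}

\section{Proof of main results}

\subsection{Proof of Theorem \ref{CLT}}

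To each $x\in V_0$ we attach the left invariant operator
$$
\mathcal L_x:=\frac12\sum_{e\in E_x}p_0(e)(v_e)_*^2+b(x)_*,\qquad
b(x):=\sum_{e\in E_x}\big(q(e)v_e+p_0(e)h_e^{(2)}\big).
$$
By (\ref{odd}) and (\ref{Albanese}), $\sum_xm(x)\mathcal L_x=-\A$. Hence (\ref{Poisson}) provides
left invariant differential operators $U_x$ $(x\in V_0)$ on $(G,*)$ such that
\begin{equation}\label{cell}
\mathcal L_x+\sum_{e\in E_x}p_0(e)U_{t(e)}=U_x-\A .
\end{equation}
They have polynomial coefficients, so they act continuously on $\Sc$. The corrected test function is
$$
Q_\ve f(x):=(f+\ve^2U_xf)\big(\tau_\ve\Phi_0(x)\big)\qquad(f\in\Sc,\ x\in V).
$$

\begin{lm}\label{one-step}
For $f\in\Sc$, we have $L_{(\ve)}Q_\ve f=Q_\ve T_{\ve^2}f+O(\ve^3)$.
\end{lm}

\noindent{\bf Proof.}
Fix $x\in V$ and put $g=\tau_\ve\Phi_0(x)$. A step along $e\in E_x$ moves $g$ to
$g\cdot_\ve\tau_\ve h_e$. We have $\tau_\ve h_e=\ve v_e+O(\ve^2)$ and, by (\ref{harmonic}),
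$$
\sum_{e\in E_x}p_\ve(e)\,\tau_\ve h_e=\ve^2b(x)+O(\ve^3).
$$
Apply (\ref{Taylor}) with $\ell=3$. Since $\partial^\ve_Z$ is linear in $Z$ and polynomial in $\ve$,
\begin{align*}
\sum_{e\in E_x}p_\ve(e)f(g\cdot_\ve\tau_\ve h_e)
&=f(g)+\ve^2\Big(\partial^\ve_{b(x)}+\frac12\sum_{e\in E_x}p_0(e)(\partial^\ve_{v_e})^2\Big)f(g)+O(\ve^3)\\
&=f(g)+\ve^2\mathcal L_xf(g)+O(\ve^3).
\end{align*}
By (\ref{Taylor}) with $\ell=1$,
$$
\sum_{e\in E_x}p_\ve(e)(U_{t(e)}f)(g\cdot_\ve\tau_\ve h_e)=\sum_{e\in E_x}p_0(e)U_{t(e)}f(g)+O(\ve).
$$
These two formulas and (\ref{cell}) give
$$
L_{(\ve)}Q_\ve f(x)=f(g)+\ve^2(U_x-\A)f(g)+O(\ve^3)=Q_\ve(f-\ve^2\A f)(x)+O(\ve^3).
$$
By Lemma \ref{Schwartz}, replacing $f-\ve^2\A f$ by $T_{\ve^2}f$ costs $O(\ve^4)$. \qed

\head{Proof of Theorem \ref{CLT}.}
The operators in (\ref{sg}) are contractions for the supremum norm, so by density we may assume that $f\in\Sc$.
Put $k=[nt]-[ns]$. By Lemma \ref{Schwartz}, Lemma \ref{one-step} applies uniformly to the functions
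$T_{j\ve^2}f$ with $j\leq k$. Therefore
$$
L_{(\ve)}^kQ_\ve f-Q_\ve T_{k\ve^2}f
=\sum_{j=0}^{k-1}L_{(\ve)}^{k-1-j}\big(L_{(\ve)}Q_\ve-Q_\ve T_{\ve^2}\big)T_{j\ve^2}f
=O(k\ve^3)=O(\ve).
$$
By (\ref{psi}) and (\ref{Taylor}) with $\ell=1$, replacing $Q_\ve$ by $P_\ve$ on the left costs $O(\ve K_n)$.
Replacing $k\ve^2$ by $t-s$ then costs at most $\ve^2\|\A f\|_\infty$. This proves (\ref{sg}) and the rate.
The statement about $x_n$ follows from the continuity of $T_tf$. \qed

\subsection{A moment estimate for all layers}

\begin{lm}\label{moment}
Put $S_k:=\Phi_0(w_0)^{-1}\cdot\Phi_0(w_k)$. For each $\nu\geq1$ there is a constant $C$ such that the
$p_\ve$-walk, started at any vertex, satisfies
$$
\E\big[\|S_k\|^\nu\big]\leq Ck^{\nu/2}\qquad(0<\ve\leq1,\ 1\leq k\leq\ve^{-2}).
$$
\end{lm}

\noindent{\bf Proof.}
We may assume that $\nu$ is a multiple of $2\cdot r!$. Then $N(g):=\sum_{i=1}^r|g^{(i)}|^{\nu/i}$ is a
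polynomial of degree $\nu$, and $N(g)\geq\|g\|^\nu$. The polynomial $N(g\cdot h)$ has degree at most $\nu$.
Sorting its monomials according to whether their degree in $h$ is $0$, $1$ or more, we get
$$
N(g\cdot h)=N(g)+\langle N_1(g),h^{(1)}\rangle+N_2(g,h),\qquad
\deg N_1\leq\nu-1,\quad\deg_gN_2\leq\nu-2 .
$$
Fix $k\leq\ve^{-2}$. We have $S_{j+1}=S_j\cdot h_e$, where $e$ is the next edge of the walk. The $h_e$ take
finitely many values, and $|\sum_{e\in E_x}p_\ve(e)v_e|\leq C\ve\leq Ck^{-1/2}$ by (\ref{harmonic}).
With $R_j:=\sqrt k+\|S_j\|\geq\sqrt k$, it follows that
$$
\E\big[N(S_{j+1})-N(S_j)\,\big|\,w_0,\dots,w_j\big]
\leq C\big(k^{-1/2}R_j^{\nu-1}+R_j^{\nu-2}\big)
\leq\frac CkR_j^\nu\leq\frac Ck\big(k^{\nu/2}+N(S_j)\big).
$$
So $k^{\nu/2}+\E[N(S_j)]$ grows by a factor of at most $1+C/k$ at each step, where $C$ does not depend on
$j$ or $k$. After $k$ steps it is at most $\mathrm e^Ck^{\nu/2}$. \qed

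\subsection{Proof of Theorem \ref{FCLT}}

Choose $\kappa<1/2$ such that $\beta:=(1-\theta)\kappa>\alpha$.

\head{Step 1.} We show that, for every $\nu\geq1$,
\begin{equation}\label{increment}
\big\|\dcc(\Y^{(n)}_s,\Y^{(n)}_t)\big\|_{L^\nu}\leq C(t-s)^\beta\qquad(0\leq s<t\leq1).
\end{equation}
First let $s=k/n$ and $t=\ell/n$. Put $g=\Phi^{(\ve)}(w_k)$ and $h=g^{-1}\cdot\Phi^{(\ve)}(w_\ell)$.
By (\ref{psi}),
$$
g=\Phi_0(x_*)\cdot S_k\cdot\psi_n(w_k),\qquad
h=\psi_n(w_k)^{-1}\cdot(S_k^{-1}\cdot S_\ell)\cdot\psi_n(w_\ell).
$$
Assumption {\bf(B)} gives $\ve K_n\leq Cn^{-\kappa}\leq C(t-s)^\kappa$. Hence, by (\ref{triangle}),
Lemma \ref{moment} and the Markov property, $\ve\|g\|$ is bounded in $L^\nu$, and the $L^\nu$-norm of
$\ve(1+\|h\|)$ is at most
$$
C\ve\big(K_n+\sqrt{\ell-k}\,\big)\leq C(t-s)^\kappa .
$$
Since $\dcc(\Y^{(n)}_s,\Y^{(n)}_t)=\ve\,\dcc(g,g\cdot h)$, we obtain (\ref{increment}) from (\ref{compare})
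and H\"older's inequality.

If $s$ and $t$ lie in one interval $[k/n,(k+1)/n]$, the speed of $\Y^{(n)}$ is constant there, and the left side of
(\ref{increment}) is at most $Cn(t-s)n^{-\beta}\leq C(t-s)^\beta$. A general interval $[s,t]$ splits into
at most three intervals of these two kinds.

\head{Step 2.} We prove tightness. Take $\alpha'$ and $\nu$ with $\alpha<\alpha'<\beta-1/\nu$.
Kolmogorov's criterion for continuous processes in a Polish metric space \cite[Theorem A.10]{FV} says that
(\ref{increment}) implies $\E\big[[\Y^{(n)}]_{\alpha'}^\nu\big]\leq C'$, where $C'$ depends only on
$C,\alpha',\beta,\nu$. Moreover, $\|\Y^{(n)}_0\|\leq\ve K_n\to0$. By Markov's inequality and
Lemma \ref{compact}, the laws of $\Y^{(n)}$ are tight in $\Hol$.

\head{Step 3.} We identify the limit. Let $0\leq t_1<\dots<t_\ell\leq1$, $k_i=[nt_i]$ and
$f_i\in C_\infty(G)$. By the Markov property,
$$
\E\Big[\prod_{i=1}^\ell f_i(\Y^{(n)}_{k_i/n})\Big]
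=L_{(\ve)}^{k_1}\Big(P_\ve f_1\,L_{(\ve)}^{k_2-k_1}\big(P_\ve f_2\cdots
L_{(\ve)}^{k_\ell-k_{\ell-1}}P_\ve f_\ell\big)\Big)(x_*).
$$
Apply (\ref{sg}) $\ell$ times, from the inside out, using $(P_\ve f)(P_\ve f')=P_\ve(ff')$.
Since $\Y^{(n)}_0\to\bm1_G$, the right side tends to
$$
T_{t_1}\big(f_1\,T_{t_2-t_1}(f_2\cdots T_{t_\ell-t_{\ell-1}}f_\ell)\big)(\bm1_G)
=\E\Big[\prod_{i=1}^\ell f_i(Y_{t_i})\Big].
$$
By (\ref{increment}), $k_i/n$ may be replaced by $t_i$. Thus the finite dimensional distributions of
$\Y^{(n)}$ converge to those of $Y$. They determine a law on $\Hol$, because this space is separable and
$\rho_\alpha$ can be computed from rational times. Together with Step 2, this proves the theorem. \qed

\head{Remark.}
The loss $\theta$ comes only from the distance $\dcc$. Every monomial of $g\cdot h-g$ involves $h$, so
$$
|\tau_\ve(g\cdot h)-\tau_\ve g|\leq C\ve\|h\|\big(1+\ve\|g\|+\ve\|h\|\big)^{r-1}.
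$$
Use this in place of (\ref{compare}), and interpolate linearly in $\g$. The same three steps then give
convergence to $Y$ in the ordinary $\alpha$-H\"older norm of $\g$-valued paths, under {\bf(B)},
for {\it every} $G$ and {\it every} $\alpha<1/2$.

\section{Examples and optimality}

\subsection{The assumption on the realizations}

Suppose first that each $\Phi^{(\ve)}$ is {\it modified harmonic}, that is,
$\sum_{e\in E_x}p_\ve(e)d\Phi^{(\ve)}(e)^{(1)}=\ve\asy$ for all $x$. Put $y_\ve(x)=\Psi^{(\ve)}(x)^{(1)}$. Then
$$
(I-L_{(\ve)})y_\ve(x)=\ve\asy-\sum_{e\in E_x}p_\ve(e)d\Phi^{(0)}(e)^{(1)}
$$
is bounded. The linear maps $y\mapsto\big((I-L_{(\ve)})y,\sum_xm(x)y(x)\big)$ are injective and depend
continuously on $\ve\in[0,1]$, so they are uniformly bounded below. Hence {\bf(A1)} makes $y_\ve$ bounded, and
{\bf(A2)} then gives $K_n=O(1)$. In this case {\bf(B)} is automatic.

For general realizations it is not. Let $X$ be the line graph $\mathbb Z$ and $\Gamma=2\mathbb Z\subset G=\mathbb R$,
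and let the walk step to the right with probability $2/3$. Put $x_*=0$, $\Phi^{(0)}(x)=x$ and
$$
\Phi^{(\ve)}(x)=x+(-1)^x\ve^{-2}\qquad(0<\ve\leq1).
$$
Then {\bf(A1)} holds and {\bf(A2)} is vacuous, but $\Y^{(n)}_0=\sqrt n\to\infty$. The gap in
\cite[Section 4.1]{IKN2} is that a uniform bound on the corrector is inferred from an identity for its mean.

\subsection{A group with H\"older threshold $1/3$}

Let $\g$ have a basis $X_1,\dots,X_5$ whose non-zero brackets are
$$
[X_1,X_2]=X_4,\qquad[X_1,X_4]=[X_2,X_3]=X_5 .
$$
Take the layers spanned by $\{X_1,X_2,X_3\}$, $\{X_4\}$ and $\{X_5\}$. The limit group loses only the bracket
$[X_2,X_3]$. In the coordinates $g=\sum g_iX_i$, the Campbell--Baker--Hausdorff formula gives
$$
D(g,h)=h+\tfrac12(g_2h_3-g_3h_2)X_5,\qquad\theta=\tfrac13 .
$$
The structure constants are rational, so $X_1,X_2,X_3\in G$ generate a lattice $\Gamma$. Let $X$ be its Cayley
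graph, let $p$ be positive, and let every $\Phi^{(\ve)}$ be the inclusion. Then {\bf(A1)}, {\bf(A2)} and {\bf(B)} all hold.

Put $g=w_{n-1}$. By the classical CLT, the event that $|g_2|\geq\sqrt n$ and $w_n=g\cdot X_3$ has probability
bounded away from zero for large $n$. On this event, (\ref{ballbox}) yields
$$
\dcc\big(\Y^{(n)}_{1-1/n},\Y^{(n)}_1\big)\geq c\,\ve|g_2|^{1/3}\geq c\,n^{-1/3}.
$$
So $[\Y^{(n)}]_\alpha$ is not tight for $\alpha>1/3$, whatever interpolation is used.

It would not help to read $\dcc$ as the Carnot--Carath\'eodory distance of $(G,\cdot)$. Indeed,
$$
(\Y^{(n)}_{1-1/n})^{-1}\cdot\Y^{(n)}_1=\ve X_3-\tfrac12\ve^2(1-\ve)g_2X_5,
$$
and a horizontal path of small length $\lambda$ from $\bm1_G$ moves the last coordinate by $O(\lambda^2)$. On the same event
that distance is therefore at least $cn^{-1/4}$. The argument of \cite{IKN2} breaks down in Step 4 of the proof of
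Lemma 4.7, where the first two layers of a geodesic of $G$ are treated as a geodesic of the step-two quotient.

\subsection{Proof of Proposition \ref{optimal}}

The hypothesis implies that the random variables $[\Y^{(n)}]_\alpha$ are tight. For a fixed $\ell\geq1$ and times
$k=k(n)\leq n-\ell$, put
$$
M_n:=n^{\alpha-1/2}\max_y\dcc\big(\Phi^{(\ve)}(w_k),\Phi^{(\ve)}(y)\big),
$$
where $y$ runs over the vertices within $\ell$ edges of $w_k$. For $n\geq4$ we have $p_\ve\geq p_0/2\geq c$.
Given $w_k$, the walk therefore follows a shortest path to a maximizing $y$ with probability at least $c^\ell$, and in that case
$M_n\leq\ell^\alpha[\Y^{(n)}]_\alpha$. Hence $c^\ell\,\mathbb P(M_n>R)\leq\mathbb P(\ell^\alpha[\Y^{(n)}]_\alpha>R)$ for all $R$,
and $\{M_n\}$ is tight. Let $\mathcal F\subset V$ be a set of representatives of $V_0$.

\head{(1)} Take $k=0$, and $\ell$ so large that $\mathcal F$ lies within $\ell$ edges of $x_*$. Then $M_n$ is
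deterministic, hence bounded. By (\ref{ballbox}), the vectors $\Phi^{(\ve)}(y)^{(1)}$ with $y\in\mathcal F$ differ from one another by
$O(n^{1/2-\alpha})$, and so do the vectors $\Psi^{(\ve)}(y)^{(1)}$. The latter have mean zero by {\bf(A1)}, so each of them is
$O(n^{1/2-\alpha})$. The other layers are bounded by {\bf(A2)}.

\head{(2)} Suppose that $\alpha>(1-\theta)/2$. Choose $j$ and a coordinate $F$ of $D^{(j)}$ with $\deg_gF=\theta j$. Choose
$h_0\in G$ such that the homogeneous part $F_0$ of degree $\theta j$ of $F(\,\cdot\,,h_0)$ is not zero.

No non-zero polynomial vanishes on the lattice $\Gamma$ (see \cite[Chapter II]{Rag}). So there is a finite set $\Sigma\subset\Gamma$
such that $\max_\Sigma|\varphi|$ is a norm on the polynomials $\varphi$ of degree at most $r$. All such polynomials then satisfy
\begin{equation}\label{interpolation}
|\varphi(h)|\leq C(1+\|h\|)^r\max_{\gamma\in\Sigma}|\varphi(\gamma)|\qquad(h\in G).
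\end{equation}
Take $k=[n/2]$, and $\ell$ so large that $\gamma x$ lies within $\ell$ edges of $x$ for all $\gamma\in\Sigma$ and $x\in\mathcal F$.
Write $w_k=\gamma'x$ with $\gamma'\in\Gamma$ and $x\in\mathcal F$. Put $g=\Phi^{(\ve)}(w_k)$ and $a=\Phi^{(\ve)}(x)$, so that
$\|a\|\leq CK_n$. Since $\Phi^{(\ve)}(\gamma'\gamma x)=g\cdot(a^{-1}\cdot\gamma\cdot a)$, (\ref{ballbox}) gives
$$
|F(g,a^{-1}\cdot\gamma\cdot a)|\leq C(n^{1/2-\alpha}M_n)^j\qquad(\gamma\in\Sigma).
$$
Apply (\ref{interpolation}) to $\varphi(h)=F(g,a^{-1}\cdot h\cdot a)$ at $h=a\cdot h_0\cdot a^{-1}$. We obtain
$$
\ve^{\theta j}|F(g,h_0)|\leq CK_n^r\big(n^{(1-\theta)/2-\alpha}M_n\big)^j .
$$
By {\bf(B)}, the right side tends to zero in probability. By Theorem \ref{CLT}, $\tau_\ve g$ converges in law to $Y_{1/2}$, so the
left side converges in law to $|F_0(Y_{1/2})|$. Thus $F_0(Y_{1/2})=0$ almost surely. But the $V_{i*}$ generate the Lie algebra of $(G,*)$, so
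$Y_{1/2}$ has a density by H\"ormander's theorem \cite{Hormander}, while the zero set of $F_0$ is Lebesgue null.
This is a contradiction. \qed

\end{document}
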